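\documentclass[12pt,a4paper,reqno]{amsart}
\usepackage{amssymb,amsmath,mathrsfs}

\newcommand{\rr}[1]{\mathbf R^{#1}}
\newcommand{\zz}[1]{\mathbf Z^{#1}}
\newcommand{\nm}[2]{\Vert #1\Vert _{#2}}
\newcommand{\op}{\operatorname{Op}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\ep}{\varepsilon}
\newcommand{\sB}{\mathscr B}
\newcommand{\sI}{\mathscr I}
\newcommand{\sP}{\mathscr P}
\newcommand{\sX}{\mathscr X}
\newcommand{\cA}{\mathcal A}
\newcommand{\UU}{\mathbb U}
\newcommand{\EE}{\mathbb E}

\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\title[Sharp Schatten properties and minimality]
{Sharp Schatten properties, and limits of minimality
for shift invariant spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

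\keywords{Modulation spaces, Singular values, Quasi-Banach spaces,
Minimality, Matrices}

\begin{document}

\begin{abstract}
We prove that $\op (a)$ is a Schatten-$q$ operator from $M^\infty$ to $M^p$
for every $a\in M^r$, if and only if $1/r\ge \max (1,1/p+1/q)$. More
generally, we find the exact exponents for operators from $M^{p_1}$ to
$M^{p_2}$, for all $p_1,p_2\in (0,\infty ]$ when $r\le 1$, and in several
ranges with $r>1$. The conditions are always necessary, but we show that
they are not always sufficient when $r$ is large.

We also prove that for $p<1$ there is no smallest non-trivial time-frequency
shift invariant quasi-Banach space of order $p$.
\end{abstract}

\maketitle

%%%%%%%%%%%%%%%%%%%%%%%
\section{Introduction}\label{sec0}
%%%%%%%%%%%%%%%%%%%%%%%

The Feichtinger algebra $M^1(\rr d)$ is contained in every Banach space of
tempered distributions which is isometrically invariant under time-frequency
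shifts and shares a non-zero element with $M^1(\rr d)$ (cf. \cite{Fe} and
\cite[Section 12.1]{Gr}; notations are explained in Section \ref{sec1}).
In \cite{To}, Toft carried this over to $M^p_{(\omega )}$ and quasi-Banach
spaces of order $p\in (0,1]$. His hypothesis is that the space contains a Gabor
atom of order $p$, that is, a window in $M^p_{(v)}$ with a dual window in
$M^p_{(v)}$. From a matrix analogue he then obtained that
\begin{equation}\label{Eq:IntroIncl}
\op (a)\in \sI _q(M^\infty _{(\omega _1)}(\rr d),M^p_{(\omega _2)}(\rr d))
\quad \text{for every}\quad a\in M^r_{(\omega _0)}(\rr {2d}),
\end{equation}
for suitable weights, provided
\begin{equation}\label{Eq:ToftCond}
\frac 1r\ge 1+\Big (\frac 1p-1\Big )_++\Big (\frac 1q-1\Big )_++\frac 1q .
\end{equation}
In the present paper we determine how far the hypotheses in these two results
can be relaxed.

In Section \ref{sec2} we consider minimality. The Gabor atom may be replaced
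by any non-zero element in $M^p_{(v)}$ (Theorem \ref{Thm:Minimal}). This is
essentially contained in Rauhut's atomic decompositions \cite{Ra}, and we
only add a short direct proof. The real question is whether any such condition
is needed. For Banach spaces on which the shifts act continuously it is
not, since a Gaussian can be produced by integration. We show that the
situation is different for every $p<1$. There is a non-trivial quasi-Banach
space $\sB$ of order $p$, on which the shifts act isometrically and
continuously, such that
$$
\sB \subseteq \bigcap _{s>p}M^s(\rr d)
\quad \text{and}\quad
\sB \cap M^p(\rr d)=\{ 0\}
$$
(Theorem \ref{Thm:NoSmallest}). In particular $\sB$ contains no Schwartz
function except $0$. Thus $M^p$ is a minimal space of this kind, but no
smallest one exists.

In Section \ref{sec3} we replace \eqref{Eq:ToftCond} by
\begin{equation}\label{Eq:SharpCond}
\frac 1r\ge \max \Big (1,\frac 1p+\frac 1q\Big ),
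\end{equation}
and prove that this is also necessary, for example for trivial weights. The
condition \eqref{Eq:SharpCond} is strictly weaker than \eqref{Eq:ToftCond}
when $q<1$, and when $p>1$ and $q<\infty$. For instance, symbols in $M^1$ give
operators in $\sI _{p'}(M^\infty ,M^p)$ for $p\ge 1$, where
\eqref{Eq:ToftCond} only gives continuity.

This is a special case of Theorem \ref{Thm:Schatten}, where $M^\infty$ and
$M^p$ are replaced by $M^{p_1}$ and $M^{p_2}$. There we give a necessary
condition for all $p_1,p_2,q,r\in (0,\infty ]$, endpoints included. We prove
that it is sufficient for all $p_1$ and $p_2$ when $r\le 1$, which is the range
of symbols in \cite{To}. It is also sufficient for all $r$ when $p_1$ or $p_2$
lies outside $(1,\infty )$, and for $r\le 2$ when $2$ lies between $p_1$ and
$p_2$.

It is natural to expect that the condition is always sufficient. In Section
\ref{sec4} we show that this is false. For operators from $M^{r'}$ to $M^r$ the
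condition reads $q\ge r$, while in fact $q\gtrsim r^2/(\log r)^2$ is needed for
large $r$. The exact range of $q$ for the exponents not covered by Theorem
\ref{Thm:Schatten} is left open.

Finally we comment on related work. The case $p_1=p_2=2$ is known, see
\cite{GH,To2}, and we make no claim of novelty for the continuity case
$q=\infty$. Nuclearity on modulation spaces is studied in \cite{DRW,To}, and
recent compactness results are given in \cite{NPTT}. We are not aware of any
earlier improvement of \eqref{Eq:ToftCond}. The reduction to Gabor matrices
follows \cite{To2,To}. Our upper bounds for matrices adapt classical methods:
Stechkin's estimate for diagonal operators (cf. \cite{Pi}), interpolation of
kernels in the style of Russo \cite{Ru}, and Gluskin's random approximation
\cite{Gl}. The example in Section \ref{sec4} is in the spirit of Bourgain's
lower bounds for uniform approximation in $L^p$ \cite{Bo}. The idea of
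averaging a matrix of low rank into a polynomial of one variable appears in
Razborov's work \cite{Rz}.

%%%%%%%%%%%%%%%%%%%%%%%
\section{Preliminaries}\label{sec1}
%%%%%%%%%%%%%%%%%%%%%%%

In this section we fix notations, mainly as in \cite{To}, and state the known
results which are used later on.

A quasi-Banach space $\sB$ is \emph{of order} $p\in (0,1]$ if
$\nm {f+g}{\sB}^p\le \nm f{\sB}^p+\nm g{\sB}^p$. We put $x_+=\max (x,0)$, and
define $p'$ by $1/p'=(1-1/p)_+$ for $p\in (0,\infty ]$. Thus $p'=\infty$ when
$p\le 1$.

\subsection{Weights and modulation spaces}

A weight is a positive function $\omega$ such that $\omega$ and $1/\omega$
are locally bounded. It is $v$-moderate if $\omega (X+Y)\lesssim \omega
(X)v(Y)$, and $\sP _E$ is the set of weights which are $v$-moderate for some
weight $v$. Such weights grow at most exponentially. An even weight $v$ which
is $v$-moderate is called submultiplicative, and then $v\gtrsim 1$.

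The Gelfand-Shilov space $\Sigma _1(\rr d)$ consists of all $f$ such that $f$
and $\widehat f$ are $O(e^{-h|\, \cdot \, |})$ for every $h>0$. Its dual is
$\Sigma _1'(\rr d)$. For $X=(x,\xi )$ and $Y=(y,\eta )$ in $\rr {2d}$ we put
$$
\pi (X)f=e^{i\langle \, \cdot \, ,\xi \rangle}f(\, \cdot \, -x),
\quad \text{so that}\quad
\pi (X)\pi (Y)=e^{-i\langle x,\eta \rangle}\pi (X+Y).
$$
Let $V_\phi f(X)=(f,\pi (X)\phi )_{L^2}$, $\phi _0(x)=\pi ^{-d/4}e^{-|x|^2/2}$
and $V=V_{\phi _0}$. For $p\in (0,\infty ]$ and $\omega \in \sP _E(\rr {2d})$,
the modulation space $M^p_{(\omega )}(\rr d)$ consists of all $f\in \Sigma
_1'(\rr d)$ for which $\nm f{M^p_{(\omega )}}=\nm {Vf\cdot \omega}{L^p}$ is
finite. It is a quasi-Banach space of order $\min (1,p)$ which increases with
$p$. We omit $\omega$ when $\omega =1$. The shifts are isometries on $M^p$, and
$X\mapsto \pi (X)f$ is continuous in $M^p$ when $f\in M^p$ and $p<\infty$.

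\subsection{Gabor analysis}

For $\theta >0$ let
$$
C^\theta _\phi f=\{ V_\phi f(\lambda )\} _{\lambda \in \theta \zz {2d}}
\quad \text{and}\quad
D^\theta _\phi c=\sum _{\lambda \in \theta \zz {2d}}c(\lambda )\pi (\lambda )\phi .
$$

\begin{prop}\label{Prop:Gabor}
Let $p\in (0,\infty ]$, $\omega \in \sP _E(\rr {2d})$ and $\theta >0$.
\begin{enumerate}
\item If $\phi \in \Sigma _1(\rr d)$, then $C^\theta _\phi :M^p_{(\omega )}\to
\ell ^p_{(\omega )}$ and $D^\theta _\phi :\ell ^p_{(\omega )}\to
M^p_{(\omega )}$ are continuous.

\item There is a $\phi _1\in \Sigma _1(\rr d)$ such that
$f=D^1_{\phi _0}C^1_{\phi _1}f$ for every $f\in \Sigma _1'(\rr d)$. The series
converges in $\Sigma _1$ if $f\in \Sigma _1$, and in $M^p_{(\omega )}$ if
$f\in M^p_{(\omega )}$ and $p<\infty$. Moreover,
$C^{2\pi}_{\phi _1}D^{2\pi}_{\phi _0}=(2\pi )^{-d}I$.

\item If $f_1,f_2,f_3\in M^1(\rr d)$, then
$$
\Big (\frac {\theta ^2}{2\pi}\Big )^d\sum _{\lambda \in \theta \zz {2d}}
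V_{f_2}f_1(\lambda )\pi (\lambda )f_3
=\sum _{\mu \in \frac {2\pi}\theta \zz {2d}}V_{f_2}f_3(\mu )\pi (\mu )f_1 .
$$
\end{enumerate}
\end{prop}

For (1) and the expansions in (2), see \cite{GS,To1}. A dual window with
Gaussian decay in time and frequency is constructed in \cite{GL} for $d=1$, and
tensor products give the general case. The last identity in (2) is the
Wexler-Raz relation, and (3) is Janssen's representation (cf.
\cite[Chapter 7]{Gr} and \cite{FL}).

\subsection{Pseudo-differential operators}

Let $A$ be a real $d\times d$ matrix and $a\in \Sigma _1'(\rr {2d})$. Then
$\op _A(a)$ is the operator from $\Sigma _1(\rr d)$ to $\Sigma _1'(\rr d)$ with
kernel
$$
K_{a,A}(x,y)=(2\pi )^{-d}\int a(x-A(x-y),\xi )e^{i\langle x-y,\xi \rangle}\, d\xi ,
$$
in the distribution sense, and $\op (a)=\op _0(a)$. By
\cite[Proposition 2.5]{To3}, the map $a\mapsto K_{a,A}$ is a homeomorphism from
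$M^r_{(\omega _0)}(\rr {2d})$ onto $M^r_{(\omega )}(\rr {2d})$ when
$r\in (0,\infty ]$, $\omega _0\in \sP _E(\rr {4d})$ and
\begin{equation}\label{Eq:KernelWeight}
\omega (x,y,\xi ,-\eta )=
\omega _0(x+A(y-x),\eta +A^*(\xi -\eta ),\xi -\eta ,y-x).
\end{equation}

\subsection{Schatten-von Neumann classes and matrices}

The singular values of $T:\sB _1\to \sB _2$ are
$$
\sigma _n(T)=\inf \{ \, \nm {T-L}{\sB _1\to \sB _2}\, ;\,
\operatorname{rank}L<n\, \} ,\qquad n\ge 1,
$$
and $T\in \sI _q(\sB _1,\sB _2)$ means that $\nm T{\sI _q}=\nm {\{ \sigma
_n(T)\}}{\ell ^q}$ is finite. If $T$ is initially defined on test functions or
on finitely supported sequences, then we mean that some extension has this
property. We let $s_{A,q}(\sB _1,\sB _2)$ be the set of all $a$ such that
$\op _A(a)\in \sI _q(\sB _1,\sB _2)$.

We have $\sigma _{m+n-1}(ST)\le \sigma _m(S)\sigma _n(T)$. Hence $\sI _q$ is
stable under composition with continuous operators, and
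\begin{equation}\label{Eq:Product}
\nm {ST}{\sI _q}\lesssim \nm S{\sI _{q_1}}\nm T{\sI _{q_2}},\qquad
\frac 1q=\frac 1{q_1}+\frac 1{q_2}.
\end{equation}
If $\sB _2$ is a Banach space, then also $\sigma _{m+n-1}(S+T)\le \sigma
_m(S)+\sigma _n(T)$.

Let $\UU ^r$ be the set of matrices $B=(b(j,k))$ over countably infinite index
sets such that $\nm B{\UU ^r}=\nm b{\ell ^r}$ is finite. We write $\nm
B{p_1\to p_2}$ for the operator quasi-norm from $\ell ^{p_1}$ to $\ell ^{p_2}$.
H\"older's inequality, applied to each row, gives
\begin{equation}\label{Eq:Bounded}
\nm B{p_1\to p_2}\le \nm B{\UU ^r},\qquad r\le \min (p_1',p_2).
\end{equation}
For $r\le 2$, concavity gives $\tr (B^*B)^{r/2}\le \sum _k\nm {Be_k}{\ell
^2}^r$, and so
\begin{equation}\label{Eq:Hilbert}
\nm B{\sI _r(\ell ^2,\ell ^2)}\le \nm B{\UU ^r},\qquad r\le 2.
\end{equation}

We also need Chevet's inequality (cf. \cite[Theorem 3.20]{LT}). Let $P$ and
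$Q$ be finite real matrices, and let $G$ and $g$ denote matrices and vectors
of suitable sizes with independent standard Gaussian entries. Then
\begin{equation}\label{Eq:Chevet}
\EE \nm {PGQ^T}{u'\to t}\lesssim
\nm P{2\to t}\, \EE \nm {Qg}{\ell ^u}+\nm Q{2\to u}\, \EE \nm {Pg}{\ell ^t},
\qquad t,u\in [1,\infty ].
\end{equation}

%%%%%%%%%%%%%%%%%%%%%%%
\section{Minimality of $M^p_{(\omega )}$ and absence of smallest
spaces}\label{sec2}
%%%%%%%%%%%%%%%%%%%%%%%

In this section we first remove the Gabor atom from the minimality theorem in
\cite{To}. Thereafter we show that the condition which remains cannot be
removed when $p<1$.

\subsection{Minimality without Gabor atoms}

\begin{thm}\label{Thm:Minimal}
Let $p\in (0,1]$, let $v\in \sP _E(\rr {2d})$ be submultiplicative and let
$\omega$ be $v$-moderate. Let $\sB$ be a shift invariant quasi-Banach space of
order $p$, continuously embedded in $\Sigma _1'(\rr d)$, such that $\nm {\pi
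(X)f}{\sB}\lesssim \omega (X)\nm f{\sB}$. Then the following conditions are
equivalent:
\begin{enumerate}
\item $\sB \cap M^p_{(v)}(\rr d)\neq \{ 0\}$;
\item $\phi _0\in \sB$;
\item $M^p_{(\omega )}(\rr d)$ is continuously embedded in $\sB$.
\end{enumerate}
\end{thm}

\begin{proof}
It is clear that (3) implies (1). If (2) holds and $f\in M^p_{(\omega )}$, then
the series $D^1_{\phi _0}C^1_{\phi _1}f$ converges in $\sB$, and
$$
\nm f{\sB}^p\lesssim \sum _{\lambda}|V_{\phi _1}f(\lambda )\omega (\lambda )|^p
\lesssim \nm f{M^p_{(\omega )}}^p.
$$
This gives (3).

Assume (1). Since $\omega \lesssim v$, the quasi-norm of $\pi (X)$ is
$O(v(X))$ on both $\sB$ and $M^p_{(v)}$. After a shift and a normalization we
find $\psi \in \sB \cap M^p_{(v)}\subseteq M^1$ with $V\psi (0)=1$. Let $N$ be a
positive integer and $\theta =2\pi /N$. By Proposition \ref{Prop:Gabor} (3),
$$
h\equiv \Big (\frac {\theta ^2}{2\pi}\Big )^d\sum _{\lambda \in \theta \zz {2d}}
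V\phi _0(\lambda )\pi (\lambda )\psi =\phi _0-S\phi _0,
\qquad
S=-\sum _{0\neq \mu \in N\zz {2d}}V\psi (\mu )\pi (\mu ).
$$
The series for $h$ converges in both spaces. Since $\sum _{\mu \in \zz
{2d}}|V\psi (\mu )v(\mu )|^p$ is finite, $S$ has quasi-norm at most $1/2$ on
both spaces when $N$ is large. Then $\sum _{k\ge 0}S^kh$ converges in $\sB$,
and its sum in $M^p_{(v)}$ is $\phi _0$. The two sums agree in $\Sigma _1'$,
which gives (2).
\end{proof}

\subsection{An invariant space without Schwartz functions}

In the rest of the section $p\in (0,1)$ is fixed. Let $\sX$ be the intersection
of all $M^s(\rr d)$ with $s>p$, equipped with the quasi-norms of $M^{s_j}$,
$s_j=p+1/j$, $j\ge 1$. It is a complete metrizable vector space, and $\Sigma
_1$ is dense in $\sX$ by Proposition \ref{Prop:Gabor} (2).

\begin{thm}\label{Thm:NoSmallest}
Let $p\in (0,1)$. There is a quasi-Banach space $\sB \neq \{ 0\}$ of order $p$
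with the following properties:
\begin{enumerate}
\item $\sB$ is continuously embedded in $M^s(\rr d)$ for every $s>p$;
\item every $\pi (X)$ is an isometry of $\sB$, and $X\mapsto \pi (X)f$ is
continuous from $\rr {2d}$ to $\sB$ for every $f\in \sB$;
\item $\sB \cap M^p(\rr d)=\{ 0\}$.
\end{enumerate}
\end{thm}

The proof requires two lemmas. In the first one we put
$$
\Gamma _m=\{ \, 5^j-5^i\, ;\, 1\le i<j\le m\, \} ,\qquad m\ge 2 .
$$

\begin{lemma}\label{Lemma:Gamma}
The set $\Gamma _m$ has $m(m-1)/2$ elements, and the following is true:
\begin{enumerate}
\item a non-zero integer has at most $4m$ representations $\gamma -\gamma '$
with $\gamma ,\gamma '\in \Gamma _m$;
\item for $N\ge 1$ and $\ep >0$ there is a $Q=Q(N,\ep )$ such that if $m\ge
2Q$ and $t_1,\dots ,t_N\in \mathbf R$, then at least $m^2/(4Q)$ elements
$\gamma \in \Gamma _m$ satisfy $\max _{n\le N}|e^{i\gamma t_n}-1|\le \ep$.
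\end{enumerate}
\end{lemma}

\begin{proof}
Expansions in base $5$ with digits in $\{ 0,\pm 1,\pm 2\}$ are unique. This
gives the number of elements. It also shows that the equation
$l=5^j-5^i-5^{j'}+5^{i'}$, $l\neq 0$, has at most four admissible solutions with
$j\neq j'$ and $i\neq i'$. There are at most $m$ solutions with $j=j'$, and at
most $m$ with $i=i'$. This proves (1).

For (2), divide the torus $\mathbf T^N$ into $Q$ sets of diameter at most $\ep$
in the maximum metric, and consider the $m$ points $(e^{i5^jt_n})_{n\le N}$. By
the Cauchy-Schwarz inequality, at least $(m^2/Q-m)/2$ pairs of indices give
points in the same set.
\end{proof}

For $R>0$, let $\cA _R$ be the set of all operators $T=\sum _{n\ge 1}c_n\pi
(X_n)$ with $X_n\in \rr {2d}$ and $\nm c{\ell ^p}\le R$. Such operators have
quasi-norm at most $R$ on $M^s$ for every $s\ge p$. We put
$$
\delta _R(g)=\inf _{T\in \cA _R}\nm {Tg-\phi _0}{M^\infty}.
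$$
This is non-increasing in $R$ and Lipschitz continuous in $g\in M^\infty$.

\begin{lemma}\label{Lemma:Generic}
There is a $g\in \sX$ such that $\delta _R(g)>0$ for every $R>0$.
\end{lemma}

\begin{proof}
The zero set of $\delta _R$ is closed in $\sX$. By Baire's theorem it suffices
to prove, for fixed $R$ and $g_0\in \Sigma _1\setminus 0$, that $g_0$ is a
limit of elements outside this set. All constants below depend only on $d$,
$p$, $R$ and $g_0$.

For $l\in \mathbf Z$ let $Z_l=(0,le_1)\in \zz {2d}$, and put
$$
h_m=\sum _{\gamma \in \Gamma _m}\pi (Z_\gamma )g_0,\qquad
\ep _m=m^{-2/p}\log m,\qquad g_m=g_0+\ep _mh_m .
$$
By Proposition \ref{Prop:Gabor} (1), $\nm {h_m}{M^s}=O(m^{2/s})$ for each
$s\in (0,\infty ]$. Hence $g_m\to g_0$ in $\sX$. We claim that $\delta
_R(g_m)>0$ for large $m$.

If not, choose $T=\sum c_n\pi (X_n)\in \cA _R$, with $|c_n|$ non-increasing,
such that
\begin{equation}\label{Eq:CloseToGauss}
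\nm {Tg_m-\phi _0}{M^\infty}\le \ep _m/8 .
\end{equation}
Then $\nm {Tg_0-\phi _0}{M^\infty}=O(\ep _m)$, and so $|(Tg_0,\phi _0)|\ge 3/4$
when $m$ is large. For $\gamma \in \Gamma _m$ write $V(Th_m)(Z_\gamma
)=F(\gamma )+E(\gamma )$, where
$$
F(\gamma )=(T\pi (Z_\gamma )g_0,\pi (Z_\gamma )\phi _0)
=\sum _nc_ne^{-i\gamma t_n}(\pi (X_n)g_0,\phi _0),
$$
and $t_n$ is the first coordinate of $X_n$.

We have $|c_n|\le Rn^{-1/p}$ and $p<1$. Hence there is an $N$, independent of
$m$ and $T$, such that $2\nm {g_0}{L^2}\sum _{n>N}|c_n|\le 1/8$. Apply Lemma
\ref{Lemma:Gamma} (2) with this $N$ and $\ep =(8R\nm {g_0}{L^2})^{-1}$. For at
least $m^2/(4Q)$ values of $\gamma$ we get $|F(\gamma )-(Tg_0,\phi _0)|\le 1/4$,
and thus $|F(\gamma )|\ge 1/2$.

On the other hand, Lemma \ref{Lemma:Gamma} (1) gives
\begin{align*}
\sum _{\gamma \in \Gamma _m}|E(\gamma )|
&\le \sum _n|c_n|\sum _{\gamma \neq \gamma '}|Vg_0(Z_{\gamma -\gamma '}-X_n)|
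\\
&\le 4mR\sup _X\sum _{l\in \mathbf Z}|Vg_0(Z_l-X)|\lesssim m .
\end{align*}
So $|E(\gamma )|>1/4$ for only $O(m)$ values of $\gamma$. For large $m$ it
follows that $|V(Th_m)(Z_\gamma )|\ge 1/4$ for at least $m^2/(8Q)$ values of
$\gamma$.

Now consider
$$
f=\phi _0-Tg_0=\ep _mTh_m-(Tg_m-\phi _0).
$$
By \eqref{Eq:CloseToGauss}, $|Vf(Z_\gamma )|\ge \ep _m/8$ for these $\gamma$.
Therefore
$$
(\log m)^p=m^2\ep _m^p\lesssim \sum _{\gamma \in \Gamma _m}|Vf(Z_\gamma )|^p
\lesssim \nm f{M^p}^p\le \nm {\phi _0}{M^p}^p+R^p\nm {g_0}{M^p}^p,
$$
which is impossible for large $m$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{Thm:NoSmallest}]
Let $g$ be as in Lemma \ref{Lemma:Generic}. Note that $g\neq 0$ may be assumed,
since the proof gives a dense set of such elements. For $k\ge 1$ put
$$
R_k=2^{1/p}k^2\quad \text{and}\quad
\eta _k=\min \Big (1,\frac {\delta _{R_k}(g)}{2k}\Big ).
$$
The sequence $\eta _k$ is positive and non-increasing. Choose $\rho _k>0$ so
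small that the elements of
$$
E_k=\{ \, k(\pi (Y)g-g)\, ;\, |Y|\le \rho _k\, \}
$$
have quasi-norm at most $\eta _k$ in each of $M^{s_1},\dots ,M^{s_k}$ and
$M^\infty$. Let $E_0=\{ g\}$ and $E=\bigcup _{k\ge 0}E_k$. Then $E$ is bounded
in every $M^s$, $s>p$.

Let $\sB$ be the set of all sums
\begin{equation}\label{Eq:DefB}
f=\sum _nc_n\pi (X_n)f_n,\qquad X_n\in \rr {2d},\quad f_n\in E,\quad c\in \ell ^p,
\end{equation}
and let $\nm f{\sB}$ be the infimum of $\nm c{\ell ^p}$ over these
representations. Thus $\sB$ is the quotient of $\ell ^p(\rr {2d}\times E)$ by
the kernel of a continuous map into $M^\infty$. Hence it is a quasi-Banach space
of order $p$. It contains $g$, it satisfies (1), and the shifts are isometries.

By construction, $\nm {\pi (Y)g-g}{\sB}\le 1/k$ when $|Y|\le \rho _k$. The
commutation relations then show that $X\mapsto \pi (X)f$ is continuous when $f$
is a finite linear combination of shifts of $g$. Such $f$ are dense in $\sB$,
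and (2) follows.

Suppose that $\phi _0$ has a representation \eqref{Eq:DefB}, and choose an
integer $k\ge \nm c{\ell ^p}$. The terms with $f_n\in E_0\cup \dots \cup E_k$ add
up to $Tg$ for some $T\in \cA _{R_k}$. The sum of the other terms has $M^\infty$
norm at most $k\eta _k\le \delta _{R_k}(g)/2$. This contradicts the definition
of $\delta _{R_k}(g)$. Hence $\phi _0\notin \sB$, and (3) follows from Theorem
\ref{Thm:Minimal}.
\end{proof}

\begin{rem}
Consider all non-trivial quasi-Banach spaces of order $p<1$ which are
continuously embedded in $\mathscr S'(\rr d)$ and satisfy Theorem
\ref{Thm:NoSmallest} (2). By Theorem \ref{Thm:Minimal}, none of them is
strictly contained in $M^p$. There is no smallest one, since it would be
contained in $\sB \cap M^p=\{ 0\}$.
\end{rem}

%%%%%%%%%%%%%%%%%%%%%%%
\section{Sharp Schatten-von Neumann conditions for symbols and
kernels}\label{sec3}
%%%%%%%%%%%%%%%%%%%%%%%

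In this section we find the exponents for which symbols or kernels in $M^r$
give Schatten-von Neumann operators from $M^{p_1}$ to $M^{p_2}$. For
$p_1,p_2,r\in (0,\infty ]$ we put $t=\min (p_1',p_2)$ and
$$
\kappa =
\begin{cases}
\dfrac 1r-\Big (\dfrac 1{p_2}-\dfrac 1{p_1}\Big )_+, & t\le 2,
\\[2.5ex]
\dfrac 1r+\min \Big (\dfrac 1r,\dfrac 12\Big )-\dfrac 1t, & t>2.
\end{cases}
$$
The relevant condition is
\begin{equation}\label{Eq:Cond}
r\le t,\qquad \frac 1q\le \kappa ,\qquad \text{and}\qquad
\frac 1q<\kappa \ \ \text{if}\ \ t>\max (2,r).
\end{equation}
We call $(p_1,p_2,r)$ \emph{admissible} if at least one of the following holds:
\begin{itemize}
\item[(a)] $r\le 1$;
\item[(b)] $p_1\notin (1,\infty )$ or $p_2\notin (1,\infty )$;
\item[(c)] $r\le 2$ and $\min (p_1,p_2)\le 2\le \max (p_1,p_2)$;
\item[(d)] $r\le 2$ and $1/r\ge 1/p_1'+1/p_2$.
\end{itemize}

\begin{thm}\label{Thm:Schatten}
Let $A$ be a real $d\times d$ matrix, $p_1,p_2,q,r\in (0,\infty ]$, $\omega
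_0\in \sP _E(\rr {4d})$ and $\omega _1,\omega _2\in \sP _E(\rr {2d})$. Consider
the relations
\begin{gather}
\frac {\omega _2(x,\xi )}{\omega _1(y,\eta )}\lesssim
\omega _0(x+A(y-x),\eta +A^*(\xi -\eta ),\xi -\eta ,y-x),
\label{Eq:Weights}
\\[1ex]
M^r_{(\omega _0)}(\rr {2d})\subseteq
s_{A,q}(M^{p_1}_{(\omega _1)}(\rr d),M^{p_2}_{(\omega _2)}(\rr d)).
\label{Eq:Inclusion}
\end{gather}
\begin{enumerate}
\item If $(p_1,p_2,r)$ is admissible, and \eqref{Eq:Cond} and
\eqref{Eq:Weights} hold, then \eqref{Eq:Inclusion} holds, and $\nm {\op
_A(a)}{\sI _q}\lesssim \nm a{M^r_{(\omega _0)}}$.

\item If \eqref{Eq:Weights} holds with $\gtrsim$ in place of $\lesssim$, then
\eqref{Eq:Inclusion} implies \eqref{Eq:Cond}. Here no admissibility is assumed.
\end{enumerate}
\end{thm}

For $p_1=\infty$ and $p_2=p$ we have $t=\min (1,p)$ and $\kappa =1/r-1/p$, and
(b) holds. This gives the following.

\begin{cor}
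If \eqref{Eq:Weights} and \eqref{Eq:SharpCond} hold, then
$$
M^r_{(\omega _0)}(\rr {2d})\subseteq
s_{A,q}(M^\infty _{(\omega _1)}(\rr d),M^p_{(\omega _2)}(\rr d)).
$$
If the two sides of \eqref{Eq:Weights} are comparable, then this inclusion is
equivalent to \eqref{Eq:SharpCond}.
\end{cor}

We derive Theorem \ref{Thm:Schatten} from its counterpart for matrices.

\begin{prop}\label{Prop:Matrix}
Let $p_1,p_2,q,r\in (0,\infty ]$.
\begin{enumerate}
\item If $(p_1,p_2,r)$ is admissible and \eqref{Eq:Cond} holds, then
$\nm B{\sI _q(\ell ^{p_1},\ell ^{p_2})}\lesssim \nm B{\UU ^r}$.
\item If $\UU ^r\subseteq \sI _q(\ell ^{p_1},\ell ^{p_2})$, then
\eqref{Eq:Cond} holds.
\end{enumerate}
\end{prop}

If $r=\infty$, then (1) is just \eqref{Eq:Bounded}. If $r<\infty$, then by
\eqref{Eq:Bounded}, truncation and Fatou's lemma it suffices to prove (1) for
finite matrices. In Lemmas \ref{Lemma:RowsColumns}--\ref{Lemma:Gauss} the
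matrices are therefore finite, and the constants depend only on the exponents.
We begin with Stechkin's estimate.

\begin{lemma}\label{Lemma:Stechkin}
Let $0<u\le s\le \infty$ and $1/q=1/u-1/s$. Let $c\in \ell ^u$ be non-negative
and non-increasing, and put $\tau _n=\nm {\{ c_k\} _{k\ge n}}{\ell ^s}$. Then
$\nm \tau {\ell ^q}\lesssim \nm c{\ell ^u}$.

In particular, a diagonal matrix $D$ satisfies $\nm D{\sI _q(\ell ^{p_1},\ell
^{p_2})}\lesssim \nm D{\UU ^u}$ when $1/p_2-1/p_1=1/s$.
\end{lemma}

\begin{proof}
The cases $s=u$ and $s=\infty$ are trivial. Otherwise put $b_l=2^{l/u}c_{2^l}$,
so that $\nm b{\ell ^u}\lesssim \nm c{\ell ^u}$. Since $u<s$,
$$
2^{l/q}\tau _{2^l}\le \Big (\sum _{k\ge l}(2^{(l-k)/q}b_k)^s\Big )^{1/s}
\le \Big (\sum _{k\ge l}(2^{(l-k)/q}b_k)^u\Big )^{1/u}.
$$
Hence the left-hand sides form a sequence with $\ell ^u$ quasi-norm $O(\nm
c{\ell ^u})$. As $u\le q$ and $\tau$ is non-increasing, the first assertion
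follows. For the second one, delete the $n-1$ largest entries of $D$ and use
H\"older's inequality.
\end{proof}

\begin{lemma}\label{Lemma:RowsColumns}
Let $r\le t$, and assume that $r\le 1$ or $1/r\ge 1/p_1'+1/p_2$. Put
$1/s=(1/p_2-1/p_1)_+$ and $1/q=1/r-1/s$. Then $\nm B{\sI _q(\ell ^{p_1},\ell
^{p_2})}\lesssim \nm B{\UU ^r}$.
\end{lemma}

\begin{proof}
Let $u=\min (1,p_2)$ if $r\le 1$, and $u=r$ if $r>1$. Let $\mu _j$ and $\nu _k$
be the $\ell ^u$ quasi-norms of row $j$ and column $k$. Since $u\ge r$, both
$\nm \mu {\ell ^r}$ and $\nm \nu {\ell ^r}$ are at most $\nm B{\UU ^r}$. We
claim that
\begin{equation}\label{Eq:Schur}
\nm B{p_1\to p_2}\le \max (\nm \mu {\ell ^s},\nm \nu {\ell ^s}).
\end{equation}

If $p_2\le 1$, then $\nm {Bf}{\ell ^{p_2}}^{p_2}\le \sum _k|\nu _kf_k|^{p_2}$,
and H\"older's inequality gives \eqref{Eq:Schur}. If $p_2>1$, then we may assume
$p_1\ge 1$, since replacing $p_1<1$ by $1$ does not change $s$.

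Let $r\le 1<p_2$. Then $\nm B{\infty \to s}\le \nm \mu {\ell ^s}$ and $\nm
B{s'\to 1}\le \nm \nu {\ell ^s}$. The Riesz-Thorin theorem gives
\eqref{Eq:Schur} when $p_2\le p_1$. The case $p_2>p_1$ follows from the case
$p_2=p_1$.

Let $r>1$. Then $s=\infty$, $\nm B{r'\to \infty}\le \nm \mu {\ell ^\infty}$ and
$\nm B{1\to r}\le \nm \nu {\ell ^\infty}$. The Riesz-Thorin theorem gives
\eqref{Eq:Schur} when $1/p_1'+1/p_2=1/r$, and hence also for larger $p_2$. This
proves the claim.

Now delete the $n-1$ rows with largest $\mu _j$ and the $n-1$ columns with
largest $\nu _k$. This is a perturbation of rank at most $2n-2$, and it does
not increase any $\mu _j$ or $\nu _k$. By \eqref{Eq:Schur}, $\sigma _{2n-1}(B)$
is at most the larger of the tails $\tau _n$ of the decreasing rearrangements
of $\mu$ and $\nu$. Since $r\le p_2\le s$, Lemma \ref{Lemma:Stechkin} gives the
result.
\end{proof}

\begin{lemma}\label{Lemma:Factor}
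Let $1<r\le t$, $p_2\le 2\le p_1$ and $1/q=1/r-1/p_2+1/p_1$. Then $\nm B{\sI
_q(\ell ^{p_1},\ell ^{p_2})}\lesssim \nm B{\UU ^r}$.
\end{lemma}

\begin{proof}
We may assume that $\nm B{\UU ^r}=1$ and that no row or column vanishes. Put
$\mu _j=\sum _k|b(j,k)|^r$ and $\nu _k=\sum _j|b(j,k)|^r$. Let $B_z$ have the
entries
$$
\frac {b(j,k)}{|b(j,k)|}\, |b(j,k)|^{r(1-z/2)}(\mu _j\nu _k)^{-(1-z)/2},
$$
interpreted as $0$ when $b(j,k)=0$.

If $\operatorname{Re}z=0$, then the entries have modulus $|b(j,k)|^r(\mu _j\nu
_k)^{-1/2}$, and the Cauchy-Schwarz inequality gives $\nm {B_z}{2\to 2}\le 1$.
If $\operatorname{Re}z=1$, then $B_z$ has Hilbert-Schmidt norm $1$. By the three
lines theorem for Schatten-von Neumann norms (cf. \cite[Section III.13]{GK}),
$\nm {B_{2/r'}}{\sI _{r'}(\ell ^2,\ell ^2)}\le 1$.

Let $1/u=1/r-1/2\ge 0$. Then $B=D_2B_{2/r'}D_1$, where $D_1$ and $D_2$ are
diagonal with entries $\nu _k^{1/u}$ and $\mu _j^{1/u}$. Both have norm $1$ in
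$\UU ^u$. By Lemma \ref{Lemma:Stechkin} they are bounded in $\sI _{q_1}(\ell
^{p_1},\ell ^2)$ and $\sI _{q_2}(\ell ^2,\ell ^{p_2})$ respectively, where
$$
\frac 1{q_1}=\frac 1r-\frac 1{p_1'}\ge 0
\quad \text{and}\quad
\frac 1{q_2}=\frac 1r-\frac 1{p_2}\ge 0.
$$
Since $1/q_1+1/r'+1/q_2=1/q$, the result follows from \eqref{Eq:Product}.
\end{proof}

\begin{lemma}\label{Lemma:Gauss}
Let $r\le 2<t<\infty$. Then, for $B$ acting from $\ell ^{t'}$ to $\ell ^t$,
$$
\sigma _n(B)\lesssim n^{\frac 1t-\frac 1r-\frac 12}\nm B{\UU ^r}.
$$
\end{lemma}

\begin{proof}
By taking real and imaginary parts we may work with real scalars. Unspecified
norms and singular values refer to operators from $\ell ^{t'}$ to $\ell ^t$.
We first show that
\begin{equation}\label{Eq:Gluskin}
\sigma _n(W)\lesssim m^{1/t}n^{-1/2}\nm W{2\to 2},\qquad
\operatorname{rank}W\le m.
\end{equation}
Let $\nm W{2\to 2}=1$. Since $\Vert W\Vert \le 1$, it suffices to prove this
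bound for $\sigma _{n+1}(W)$ when $m^{1/t}\le n^{1/2}$.

Write $W=U_1U_2^T$, where $U_1$ and $U_2$ are contractions from $\rr m$ to $\ell
^2$. The rows $u_j$ of $U_i$ satisfy $|u_j|\le 1$ and $\sum |u_j|^2\le m$. Hence
$$
\nm {U_i}{2\to t}\le 1\quad \text{and}\quad
\EE \nm {U_ig}{\ell ^t}\lesssim \Big (\sum _j|u_j|^t\Big )^{1/t}\le m^{1/t}.
$$
Let $G_1$ and $G_2$ be independent Gaussian $n\times m$ matrices. Then so are
$G_\pm =(G_1\pm G_2)/\sqrt 2$, and
$$
\EE \, G_2^TG_2=nI,\qquad G_1^TG_1-G_2^TG_2=G_+^TG_-+G_-^TG_+ .
$$
Jensen's inequality, followed by \eqref{Eq:Chevet} first for $G_2$ and then for
$G_1$, gives
\begin{align*}
\EE \Vert U_1G_1^TG_1U_2^T-nW\Vert
&\le 2\, \EE \Vert U_1G_1^TG_2U_2^T\Vert
\\
&\lesssim m^{1/t}\, \EE \nm {U_1G_1^T}{2\to t}+\EE \nm {U_1G_1^Tg}{\ell ^t}
\\
&\lesssim m^{1/t}(n^{1/2}+m^{1/t})+n^{1/2}m^{1/t}\lesssim n^{1/2}m^{1/t}.
\end{align*}
Since $U_1G_1^TG_1U_2^T$ has rank at most $n$, \eqref{Eq:Gluskin} follows.

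Now let $\nm B{\UU ^r}=1$. By \eqref{Eq:Hilbert} and the singular value
decomposition in $\ell ^2$, we have $B=\sum _{k\ge 0}W_k$, where
$\operatorname{rank}W_k\le 2^kn$, and $\nm {W_k}{2\to 2}\le (2^{k-1}n)^{-1/r}$
for $k\ge 1$. Keep $W_0$, and approximate $W_k$, $k\ge 1$, by a matrix of rank
less than $\lceil n/k^2\rceil$, using \eqref{Eq:Gluskin}. The total rank is less
than $3n$. Hence
$$
\sigma _{3n}(B)\lesssim \sum _{k\ge 1}(2^kn)^{\frac 1t-\frac 1r}\, k\, n^{-\frac 12}
\lesssim n^{\frac 1t-\frac 1r-\frac 12}.
$$
Together with \eqref{Eq:Bounded}, this gives the result.
\end{proof}

\begin{proof}[Proof of Proposition \ref{Prop:Matrix} (1)]
First let $t\le 2$, so that $r\le 2$. We may assume $1/q=\kappa$. In the cases
(a) and (d) we use Lemma \ref{Lemma:RowsColumns}. The same lemma covers (b).
Indeed, if $p_1=\infty$ or $p_2\le 1$, then $r\le t\le 1$. If $p_1\le 1$ or
$p_2=\infty$, then $1/p_1'+1/p_2=1/t\le 1/r$.

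In case (c) with $r>1$, we use Lemma \ref{Lemma:Factor} if $p_2\le 2\le p_1$. If
instead $p_1\le 2\le p_2$, then $\kappa =1/r$, and the result follows from
\eqref{Eq:Hilbert} and the embeddings $\ell ^{p_1}\subseteq \ell ^2\subseteq
\ell ^{p_2}$.

Next let $t>2$ and $r\le 2$. We have $\ell ^{p_1}\subseteq \ell ^{t'}$ and $\ell
^t\subseteq \ell ^{p_2}$. By Lemma \ref{Lemma:Gauss}, with a large finite
exponent in place of $t$ if $t=\infty$, we get
\begin{equation}\label{Eq:WeakType}
\sigma _n(B)\lesssim n^{\ep -\kappa}\nm B{\UU ^r}\quad \text{for every}\ \ep >0.
\end{equation}
This suffices, since $1/q<\kappa$.

Finally let $2<r\le t$. Then (b) holds with $p_1\le 1$ or $p_2=\infty$, so that
$1/p_1'+1/p_2=1/t$. Lemma \ref{Lemma:RowsColumns} gives $\nm B{\sI _t}\lesssim
\nm B{\UU ^t}$, which settles the case $r=t$.

If $r<t$, let $\nm B{\UU ^r}=1$ and $\lambda =n^{-2/r}$. Write $B=B_1+B_2$, where
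$B_1$ contains the entries of modulus larger than $\lambda$. Then $\nm {B_1}{\UU
^2}\le \lambda ^{1-r/2}$ and $\nm {B_2}{\UU ^t}\le \lambda ^{1-r/t}$. By the
cases of $\UU ^2$ and $\UU ^t$, already proved,
$$
\sigma _{2n-1}(B)\lesssim n^{\ep -1+\frac 1t}\lambda ^{1-\frac r2}
+n^{-\frac 1t}\lambda ^{1-\frac rt}\lesssim n^{\ep -\frac 2r+\frac 1t}.
$$
This is \eqref{Eq:WeakType} again, and the result follows.
\end{proof}

\begin{proof}[Proof of Proposition \ref{Prop:Matrix} (2)]
The quasi-norm $\nm B{p_1\to p_2}$ dominates the $\ell ^{p_2}$ quasi-norm of each
column and the $\ell ^{p_1'}$ norm of each row. Matrices with only one non-zero
row or column therefore show that $r\le t$. If $q=\infty$, then this implies the
rest of \eqref{Eq:Cond}. So let $q<\infty$.

We claim that there are $2n\times 2n$ matrices $B_n$ with
\begin{equation}\label{Eq:Blocks}
\nm {B_n}{\UU ^r}=1\quad \text{and}\quad \sigma _n(B_n)\gtrsim n^{-\kappa}.
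\end{equation}
Let $U$ be a unitary $2n\times 2n$ matrix and $\operatorname{rank}L<n$. The
Hilbert-Schmidt norm of $U-L$ is at least $n^{1/2}$. Hence some row and some
column of $U-L$ have $\ell ^2$ norm at least $2^{-1/2}$. It follows that
\begin{equation}\label{Eq:Unitary}
\sigma _n(U)\gtrsim n^{\min (\frac 1t,\frac 12)-\frac 12}.
\end{equation}
The identity matrix has $\UU ^r$ quasi-norm $(2n)^{1/r}$, and the unitary
Fourier matrix has quasi-norm $(2n)^{2/r-1/2}$. If $t>2$, then we get
\eqref{Eq:Blocks} by normalizing the former when $r\le 2$, and the latter when
$r>2$. If $t\le 2$ and $p_1\le p_2$, then we use the identity.

If $t\le 2$ and $p_2<p_1$, let $f$ be an extreme point of the $\ell ^\infty$
unit ball of $\ker L$. At least $n$ coordinates of $f$ have modulus $1$, since
otherwise some non-zero element of $\ker L$ would vanish at all of them, and
$f$ would not be extreme. Testing $I-L$ on $f$ gives $\sigma _n(I)\gtrsim
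n^{1/p_2-1/p_1}$. This completes the proof of \eqref{Eq:Blocks}.

For $0\le c\in \ell ^r$, let $B\in \UU ^r$ be block diagonal with blocks
$c_lB_{2^l}$, $l\ge 1$. Each block is a compression of any extension of $B$. So
$\sigma _{2^l}(B)\gtrsim c_l2^{-l\kappa}$, and
$$
\infty >\sum _n\sigma _n(B)^q\gtrsim \sum _lc_l^q\, 2^{l(1-\kappa q)}.
$$
Since this holds for every $c$, we have $1/q\le \kappa$, and equality requires
$q\ge r$. If $t>\max (2,r)$, then $\kappa >1/r$, and equality is excluded.
\end{proof}

The proof of Theorem \ref{Thm:Schatten} goes through kernels, and gives the
following result at the same time.

\begin{thm}\label{Thm:Kernels}
Let $\omega _j\in \sP _E(\rr {2d_j})$, $j=1,2$, and $\omega \in \sP _E(\rr
{2d_2+2d_1})$. Assume that
\begin{equation}\label{Eq:KernelCond}
\frac {\omega _2(x,\xi )}{\omega _1(y,\eta )}\lesssim \omega (x,y,\xi ,-\eta ),
\end{equation}
that $(p_1,p_2,r)$ is admissible and that \eqref{Eq:Cond} holds. If $T$ has
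kernel $K\in M^r_{(\omega )}(\rr {d_2+d_1})$, then
$$
T\in \sI _q(M^{p_1}_{(\omega _1)}(\rr {d_1}),M^{p_2}_{(\omega _2)}(\rr {d_2}))
\quad \text{and}\quad
\nm T{\sI _q}\lesssim \nm K{M^r_{(\omega )}}.
$$
Conversely, if \eqref{Eq:KernelCond} holds with $\gtrsim$ in place of
$\lesssim$, and all such $T$ belong to $\sI _q$, then \eqref{Eq:Cond} holds,
whether or not $(p_1,p_2,r)$ is admissible.
\end{thm}

\begin{proof}[Proof of Theorems \ref{Thm:Schatten} and \ref{Thm:Kernels}]
In view of \eqref{Eq:KernelWeight} it suffices to prove Theorem
\ref{Thm:Kernels}. Each of $\phi _0$ and $\phi _1$ is taken in the dimension
required by the context. A matrix $B=(b(X,Y))$ from $\ell ^{p_1}_{(\omega _1)}$
to $\ell ^{p_2}_{(\omega _2)}$ has the same singular values as
$$
\widetilde B=\big (\omega _2(X)b(X,Y)/\omega _1(Y)\big )
$$
from $\ell ^{p_1}$ to $\ell ^{p_2}$.

Let $K\in M^r_{(\omega )}$, and for $X\in \zz {2d_2}$ and $Y\in \zz {2d_1}$ put
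$$
b(X,Y)=(T\pi (Y)\phi _0,\pi (X)\phi _1)=V_{\phi _1\otimes \phi _0}K(x,y,\xi ,-\eta ).
$$
By Proposition \ref{Prop:Gabor} and \eqref{Eq:KernelCond}, we have $\nm
{\widetilde B}{\UU ^r}\lesssim \nm K{M^r_{(\omega )}}$, and $T=D^1_{\phi
_0}BC^1_{\phi _1}$ on $\Sigma _1$. The first assertion now follows from
Propositions \ref{Prop:Gabor} (1) and \ref{Prop:Matrix} (1).

For the converse, let $\widetilde B\in \UU ^r$ be indexed by $2\pi \zz
{2d_2}\times 2\pi \zz {2d_1}$, and let $T$ have the kernel
$$
K=\sum _{X,Y}b(X,Y)\, \pi (X)\phi _0\otimes \overline {\pi (Y)\phi _1}.
$$
Then $K\in M^r_{(\omega )}$ by Proposition \ref{Prop:Gabor} (1), and so $T\in
\sI _q$. By Proposition \ref{Prop:Gabor} (2),
$$
C^{2\pi}_{\phi _1}TD^{2\pi}_{\phi _0}=(2\pi )^{-d_1-d_2}B
$$
on finitely supported sequences. Hence $\UU ^r\subseteq \sI _q(\ell ^{p_1},\ell
^{p_2})$, and Proposition \ref{Prop:Matrix} (2) gives \eqref{Eq:Cond}.
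\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%
\section{Slow decay of singular values for large $r$}\label{sec4}
%%%%%%%%%%%%%%%%%%%%%%%

In this section we show that admissibility cannot simply be dropped from
Theorem \ref{Thm:Schatten} (1). Let $2<r<\infty$, $p_1=r'$ and $p_2=r$. Then
$t=r$ and $\kappa =1/r$, so that \eqref{Eq:Cond} means $q\ge r$. The actual
requirement is much stronger.

\begin{thm}\label{Thm:Slow}
There are absolute constants $c,r_0>0$ such that if $r_0\le r<\infty$ and
$$
M^r(\rr {2d})\subseteq s_{A,q}(M^{r'}(\rr d),M^r(\rr d)),
$$
then $q\ge c\, r^2/(\log r)^2$.
\end{thm}

Again we first consider matrices. Let $N=\lceil r^3\rceil$ and $\gamma
=N^{2/r}-1$. We choose $r_0$ so large that
$$
\frac 1r\le \gamma \le \frac {7\log r}r\le \frac 1{100},\qquad r\ge r_0 .
$$
Let $\Pi$ be the $N\times N$ matrix with all entries equal to $1/N$, and let
$H_m=(N\Pi -2I)^{\otimes m}$. This is an $M\times M$ matrix, $M=N^m$, with
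entries $\pm 1$. In particular $\nm {H_m}{\UU ^r}=M^{2/r}$.

\begin{prop}\label{Prop:Slow}
Let $r\ge r_0$. For all sufficiently large $m$, the singular values of $H_m$
from $\ell ^{r'}$ to $\ell ^r$ satisfy
$$
\sigma _n(H_m)\ge \tfrac 12\, e^{-32m\gamma ^3}\nm {H_m}{\UU ^r},
\qquad n\le e^{m\gamma}.
$$
\end{prop}

\begin{proof}
For an $M\times M$ matrix $B$ put $\nm B*=M^{-2/r}\nm B{r'\to r}$ and
$$
F_B(z)=M^{-1}\tr (BR_z),\qquad R_z=((1-z)\Pi +zI)^{\otimes m},\quad z\in \mathbf C .
$$
Write $H=H_m$. Then $\nm H*\le 1$ by \eqref{Eq:Bounded}, and
\begin{equation}\label{Eq:FH}
F_H(z)=\big ((1-z)(1-2/N)-z\big )^m .
\end{equation}

We need two estimates for $F_B$. First, $R_z$ is the sum of
$z^{|U|}(1-z)^{m-|U|}P_U$ over all $U\subseteq \{ 1,\dots ,m\}$, where $P_U$
averages over the coordinates outside $U$. If $S=N^{m-|U|}$, then
$P_U=S^{-1}\sum \chi \chi ^T$, where $\chi$ runs over the characteristic
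functions of $M/S$ sets with $S$ elements each. Hence
$$
|\tr (BP_U)|\le MS^{-2}S^{2/r'}\nm B{r'\to r}=M(1+\gamma )^{|U|}\nm B*,
$$
and consequently
\begin{equation}\label{Eq:FB}
|F_B(z)|\le \nm B*\big (|1-z|+(1+\gamma )|z|\big )^m .
\end{equation}
Secondly, the eigenvalues of the normal matrix $R_z$ are powers of $z$. Also
$\nm L{2\to 2}\le M^{1-2/r}\nm L{r'\to r}=M\nm L*$ for any $L$, by H\"older's
inequality. This gives
\begin{equation}\label{Eq:FL}
|F_L(z)|\le \nm L*\operatorname{rank}L,\qquad |z|\le 1 .
\end{equation}

Now let $\operatorname{rank}L\le e^{m\gamma}$ and $\delta =\nm {H-L}*$. We must
bound $\delta$ from below, and may assume $\delta \le 1$. Then $\nm L*\le 2$.
Consider the entire function
$$
h(z)=\tfrac 12e^{-m\gamma z}F_L(z).
$$
On $[0,1]$ we have $|F_H|\le 1$ and $|F_{H-L}(z)|\le e^{m\gamma z}$, by
\eqref{Eq:FH} and \eqref{Eq:FB}. Thus $|h|\le 1$ there. On the unit disc,
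$|h|\le e^{2m\gamma}$ by \eqref{Eq:FL}.

Apply the two constants theorem to $h(w^2)$ in the upper half of the unit disc,
at the point $w=i\ep$, where $\ep =4\gamma$. The harmonic measure of the
semicircle at this point is $\frac 4\pi \arctan \ep \le 2\ep$. We get $|h(-\ep
^2)|\le e^{4m\gamma \ep}=e^{m\ep ^2}$, and so
$$
|F_L(-\ep ^2)|\le 2e^{m\ep ^2}.
$$
On the other hand, $2(1+\ep ^2)/N\le 4\gamma ^3\le \gamma \ep ^2$. Hence
\eqref{Eq:FH} gives
$$
F_H(-\ep ^2)\ge \big (1+(2-\gamma )\ep ^2\big )^m .
$$
Since $1+(2-\gamma )\ep ^2>e^{\ep ^2}$, these estimates and \eqref{Eq:FB} show
that, for large $m$,
$$
\tfrac 12\big (1+(2-\gamma )\ep ^2\big )^m\le |F_{H-L}(-\ep ^2)|
\le \delta \big (1+(2+\gamma )\ep ^2\big )^m .
$$
Therefore $\delta \ge \frac 12e^{-2m\gamma \ep ^2}=\frac 12e^{-32m\gamma ^3}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{Thm:Slow}]
The last part of the proof of Theorem \ref{Thm:Kernels} shows that $\UU
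^r\subseteq \sI _q(\ell ^{r'},\ell ^r)$. Let $B\in \UU ^r$ be block diagonal with
blocks $m^{-1}H_m/\nm {H_m}{\UU ^r}$, $m\ge 1$. By Proposition \ref{Prop:Slow},
$$
\nm B{\sI _q}\gtrsim m^{-1}e^{m\gamma (1/q-32\gamma ^2)}
$$
for all large $m$. Hence $1/q\le 32\gamma ^2\le 1568(\log r)^2/r^2$.
\end{proof}

\begin{rem}
Theorem \ref{Thm:Schatten} leaves two ranges undecided, both with
$1<p_1,p_2<\infty$. The first is $r>2$, where Theorem \ref{Thm:Slow} shows that
the answer is not always given by \eqref{Eq:Cond}. The second is $1<r<2$, with
$p_1$ and $p_2$ strictly on the same side of $2$ and $1/r<1/p_1'+1/p_2$. We do
not know whether \eqref{Eq:Cond} is sufficient there.
\end{rem}

\end{document}
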